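\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\def\FF{\mathbb F}
\def\RR{\mathbb R}
\def\ST{\mathrm{ST}}
\def\st{\mathrm{st}}
\def\rmlabel{\upshape({\itshape\roman*\,})}
\let\eps=\varepsilon
\let\theta=\vartheta
\let\rho=\varrho
\let\phi=\varphi
\let\sm=\smallsetminus
\let\lra=\longrightarrow

\begin{document}
\title{Schur triples in finite vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every odd prime \(p\) and all \(n\) and \(a\), the least number of
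solutions of \(x+y=z\) in an \(a\)-element subset of \(\FF_p^n\). The minimum is attained
by the terminal segments of a lexicographic ordering. This completes the solution of a
problem of Wojciech Samotij and Benny Sudakov for finite vector spaces.
\end{abstract}

\maketitle

\section{Introduction}

A {\it Schur triple} in a subset \(A\) of an abelian group is a triple
\((x,y,z)\in A^3\) with \(x+y=z\). We denote the number of these triples by \(\ST(A)\), so
that \(A\) is {\it sum-free} when \(\ST(A)=0\). Thanks to Ben Green and Imre
Ruzsa~\cite{GR}, the largest size of a sum-free set is known in every finite abelian group.
For \(\FF_p^n\) it is \(\lfloor (p+1)/3\rfloor p^{n-1}\), by older results of Diananda and
Yap~\cite{DY} and of Rhemtulla and Street~\cite{RS}.

Wojciech Samotij and Benny Sudakov~\cite[Problem~1.2]{SS} asked how many Schur triples are
forced by a larger size. That is, given a finite abelian group \(G\) one wants to know the
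function
\[
	\st(G,a)=\min\bigl\{\ST(A)\colon A\subseteq G\text{ and }|A|=a\bigr\}\,.
\]
This is the arithmetic counterpart of the Erd\H os--Rademacher problem on triangles in
graphs. Samotij and Sudakov solved it for the groups \(\FF_p\) of prime order and for the
binary spaces~\(\FF_2^n\).

For ternary spaces they proved \(\st(\FF_3^n,3^{n-1}+t)=3^{n-1}t+t^2\) when \(t/3^{n-1}\)
is small. Laura Johnson and Ananthakrishnan Ravi~\cite{JR} recently extended this formula
to all \(t\le 3^{n-1}\), in the course of studying a variant of the problem with two sets.
This covers the densities up to \(2/3\).

For \(p\ge 5\) and \(n\ge 2\), the only nontrivial values we are aware of concern primes
\(p\equiv 2\pmod 3\) and sets exceeding the largest sum-free size by
\(t\le p^{n-1}/82\). Here the minimum is \(3p^{n-1}t+t^2\), see~\cite[Theorem~1.4]{SS}.
We shall show that a single chain of sets is optimal for all sizes.

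\begin{dfn}\label{dfn:lex}
	Given an odd prime \(p\), order \(\FF_p\) by
	\[
		0\prec 1\prec -1\prec 2\prec -2\prec\dots\prec \tfrac{p-1}2\prec-\tfrac{p-1}2
	\]
	and order \(\FF_p^n\) lexicographically, the first coordinate being the most
	significant one. {\it Initial} and {\it terminal segments} refer to this ordering.
\end{dfn}

\begin{theorem}\label{thm:main}
	Let \(p\) be an odd prime and \(n\ge 1\). Among all subsets of \(\FF_p^n\) of a given
	size~\(a\), the terminal segment has the least number of Schur triples. Setting
	\(N=p^{n-1}\) and \(s=\lfloor (p+1)/3\rfloor\) we have
	\[
		\st(\FF_p^n,a)=
		\begin{cases}
			0 & \text{if } a\le sN\,,\\
			\frac14\bigl((3a-p^n)^2+(N-e)(5e-N)\bigr) & \text{if } sN\le a\le (p-1)N\,,\\
			\st(\FF_p^{n-1},t)+(p-1)N\bigl((p-2)N+3t\bigr) & \text{if } t=a-(p-1)N\ge 0\,,
		\end{cases}
	\]
	where \(e\) denotes the distance from \(a\) to the nearest multiple of \(2N\).
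\end{theorem}

Together with the binary case from~\cite{SS} this determines \(\st(G,a)\) for all finite
vector spaces. The main difficulty lies in the term \((N-e)(5e-N)\). In the cyclic group
of order~\(p^n\), a suitable interval of length \(a\) has at most \(\frac14(3a-p^n)^2\)
Schur triples. So whenever \(N/5<e<N\), the vector space requires strictly more triples
than the cyclic group of the same order, and no bound depending only on \(|G|\) and \(a\)
can be sharp. For sum-free sets such a discrepancy occurs only if \(p\equiv 1\pmod 3\).
In the counting problem it occurs for every odd prime.

Our method is modelled on the work of Christian Reiher and Sofia Zotova~\cite{RZ} on large
sum-free subsets of \(\FF_5^n\). It also uses ideas from Mitchell Lee's
determination~\cite{Lee} of the smallest difference sets in \(\FF_p^n\). Both connections
are explained in~\S\ref{sec:overview}.

\section{Preliminaries}

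We fix an odd prime \(p\) and set \(h=(p-1)/2\) and \(s=\lfloor (p+1)/3\rfloor\), so that
\(|p-3s|\le 1\). For real \(x\) we write \(x_+=\max\{x,0\}\) and
\(\{x\}=x-\lfloor x\rfloor\). Lines and hyperplanes always pass through the origin.

\subsection{Pollard's theorem}
For \(X\subseteq\FF_p^n\) and \(z\in\FF_p^n\) put
\[
	d_X(z)=|(X+z)\sm X|\,.
\]
This number does not change if we replace \(z\) by \(-z\), or \(X\) by its complement.
Counting pairs one sees that every subspace \(W\le\FF_p^n\) satisfies
\begin{equation}\label{eq:cosets}
	\sum_{z\in W}d_X(z)=\sum_{T\in\FF_p^n/W}|T\cap X|\cdot|T\sm X|\,.
\end{equation}
The only external result we require is the following theorem from~\cite{Po}.

\begin{theorem}[Pollard]\label{thm:pollard}
	Let \(Y,Y'\subseteq\FF_p\) and let \(r(z)\) be the number of pairs in \(Y\times Y'\)
	with sum \(z\). If \(1\le t\le\min\{|Y|,|Y'|\}\) is an integer, then
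	\[
		\sum_{z\in\FF_p}\min\{t,r(z)\}\ge t\cdot\min\{p,|Y|+|Y'|-t\}\,.
	\]
\end{theorem}

It was applied to Schur triples in \(\FF_p\) in~\cite{SS}, and in essentially the next
form in~\cite{HJJ}.

\begin{cor}\label{cor:pollard}
	If \(Y\subseteq\FF_p\), \(Z\subseteq\FF_p\sm\{0\}\), and \(|Z|=2k\), then
	\[
		\sum_{z\in Z}d_Y(z)\ge 2\sum_{i=1}^k\min\{i,|Y|,p-|Y|\}\,.
	\]
	For \(k=h\) this holds with equality.
\end{cor}

\begin{proof}
	Passing to the complement we can assume \(y=|Y|\le h\). For \(k=h\) both sides are
	equal to \(y(p-y)\). Because of \(d_Y\le y\), the case \(k\ge y\) follows. If \(k<y\),
	we apply Theorem~\ref{thm:pollard} to \(Y'=-Y\) and \(t=y-k\). Since
	\(r(z)=y-d_Y(z)\), we obtain
	\[
		\sum_{z\in\FF_p}\bigl(k-d_Y(z)\bigr)_+=\sum_{z\in\FF_p}\bigl(r(z)-t\bigr)_+
		\le y^2-t(2y-t)=k^2\,.
	\]
	The origin contributes \(k\) to the left side, whence
	\(\sum_{z\in Z}d_Y(z)\ge 2k^2-(k^2-k)=k(k+1)\).
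\end{proof}

\subsection{Initial segments}
It is convenient to work with the complement \(B\) of the given set and with the number
\[
	\partial(B)=|B|^2-\ST(B)=\sum_{z\in B}d_B(z)
\]
of pairs in \(B^2\) whose sum is outside \(B\). The translation is provided by a known
identity (cf.~\cite{CCS}).

\begin{fact}\label{f:compl}
	If \(A\) and \(B\) partition \(\FF_p^n\), then
	\(\partial(B)=\ST(A)+|A|(|B|-|A|)\).
\end{fact}

\begin{proof}
	By \(d_A=d_B\) and~\eqref{eq:cosets} we have \(\partial(A)+\partial(B)=|A||B|\).
\end{proof}

Define \(\phi\colon[1,p]\lra\RR\) by
\[
	\phi(\beta)=
	\begin{cases}
		u(\beta-u)+\{\beta\}(1-\{\beta\}) & \text{if }\beta\le p-s\,,\\
		(p-\beta)(2\beta-p) & \text{if }\beta\ge p-s\,,
	\end{cases}
\]
where \(u\) is any integer with \(|\beta-2u|\le 1\). For \(\beta=p-s\) we can take
\(u=s\) and the two lines agree. If \(t\) denotes the distance from \(\beta\) to the
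nearest odd integer, then the first line can be rewritten as
\begin{equation}\label{eq:phi}
	\phi(\beta)=\tfrac14\bigl(\beta^2+(1-t)(5t-1)\bigr)\,.
\end{equation}
So \(\phi\) is continuous and \(\phi(1)=\phi(p)=0\). This allows us to define
\(\Phi\colon[1,\infty)\lra\RR\) by \(\Phi(\beta p^j)=\phi(\beta)p^{2j}\) for all
\(\beta\in[1,p]\) and all integers \(j\ge 0\).

\begin{lemma}\label{lem:lex}
	Every nonempty initial segment \(B\) satisfies \(\partial(B)\le\Phi(|B|)\).
\end{lemma}

\begin{proof}
	Deleting leading zero coordinates we can assume \(B\subseteq\FF_p^n\) and
	\(|B|=\beta N\), where \(N=p^{n-1}\) and \(\beta\in[1,p]\).

	The last \(s\) elements of \(\FF_p\) form an interval. Its difference set consists of
	the first \(2s-1\le p-s\) elements, so this interval is sum-free. Hence for
	\(\beta\ge p-s\) the complement of \(B\) is sum-free and Fact~\ref{f:compl} proves
	our claim.

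	Now let \(\beta<p-s\) and \(2u-1\le\beta<2u+1\). The set \(B\) consists of the
	vectors \(z\) with \(z_1\in\{1-u,\dots,u-1\}\) and of \((\beta-2u+1)N\) vectors with
	\(z_1=\pm u\). By~\eqref{eq:cosets} those with \(z_1=0\) contribute
	\(\{\beta\}(1-\{\beta\})N^2\) to \(\partial(B)\). If \(z_1=\pm i\) with
	\(1\le i\le h\), then in each coset of \(\langle z\rangle\) the first coordinates of
	the points of \(B\) form an interval, whence \(d_B(z)\le iN\). It remains to notice
	\(2\sum_{i<u}i+(\beta-2u+1)u=u(\beta-u)\).
\end{proof}

The rest of the article establishes the matching lower bound.

\begin{theorem}\label{thm:compl}
	Every nonempty set \(B\subseteq\FF_p^n\) satisfies \(\partial(B)\ge\Phi(|B|)\).
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:compl}]
	Terminal segments are optimal by Fact~\ref{f:compl} and Lemma~\ref{lem:lex}. Moreover,
	\(\st(\FF_p^n,a)=\Phi(b)-a(b-a)\) holds if \(b=p^n-a\) is positive. In view
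	of~\eqref{eq:phi} and \(4a(b-a)=b^2-(3a-p^n)^2\) this gives the first two formulae.
	In the third case the terminal segment consists of the last \(t\) vectors of the
	hyperplane \(z_1=0\) and of everything outside that hyperplane. It has
	\((p-1)(p-2)N^2\) Schur triples avoiding the hyperplane and \(3t(p-1)N\) Schur
	triples with exactly one entry in it. All others lie in the hyperplane.
\end{proof}

\subsection{Overview}\label{sec:overview}

The argument in~\cite{RZ} has two ingredients. One descends to a hyperplane by averaging,
after selecting a line which compensates for the fact that the origin lies in all
hyperplanes. Furthermore, one records the densities of the given set in the fibres of a
linear map and constrains the resulting function by applying Kneser's theorem to the
fibres. A very dense fibre reveals the structure of the set, and the absence of such fibres
is played off against its size.

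We follow the same plan with Pollard's theorem in place of Kneser's. The role of the dense
fibres is taken over by subspaces whose vectors do not move our set very much. The
following notation is in force until the end of Section~\ref{sec:restless}. We consider a
subset \(X\) of \(G=\FF_p^n\) and an integer \(u\) such that
\[
	N=p^{n-1}\,,\qquad |X|=\xi N\,,\qquad\text{and}\qquad 1\le u\le\xi\le p/2\,.
\]
We set \(\theta=\{\xi\}\), \(\eps=\theta(1-\theta)\), and \(\delta(z)=d_X(z)/N\). Looking
at the cosets of \(\langle z\rangle\) one sees
\begin{equation}\label{eq:trivial}
	\delta(z)\le\min\{\xi,h\}\,.
\end{equation}

\begin{dfn}
	The {\it excess} of a subspace \(W\le G\) is
	\(D(W)=\sum_{z\in W}(\delta(z)-u)_+\). We call \(W\) {\it calm} if \(D(W)=0\) and
	{\it restless} otherwise.
\end{dfn}

It will turn out that no line has a larger excess than
\[
	D_0=\xi(p-\xi)-\eps-u(p-u)\,.
\]
There are \(N+N/p+\dots+1\) lines, but we can only afford \(N\) times this amount.

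\begin{prop}\label{prop:excess}
	If some hyperplane is calm, or if \(\xi\ge u+1\), then \(D(G)\le ND_0\).
\end{prop}

Two ranges of sizes are not covered by this result. In both of them we exploit that the
fibres of a restless hyperplane cannot be very dense.

\begin{prop}\label{prop:third}
	If \(p=3u+1\), \(u<\xi<u+1\), and all hyperplanes are restless, then
	\(\ST(X)\ge\theta^2N^2\).
\end{prop}

\begin{prop}\label{prop:one}
	If \(p\ge 5\), \(u=1<\xi<2\), and all hyperplanes are restless, then
	\(\partial(X)\ge(2\theta-\theta^2)N^2\).
\end{prop}

Finally, small sets can be projected to a space of lower dimension.

\begin{prop}\label{prop:small}
	If \(n\ge 2\) and Theorem~\ref{thm:compl} holds in \(\FF_p^{n-1}\), then it holds for
	all subsets of \(\FF_p^n\) of size at most \(p^{n-1}\).
\end{prop}

This step and the case of a calm hyperplane are counting versions of arguments of
Lee~\cite{Lee}, who also argues by averaging over hyperplanes. Let us now put the four
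propositions together.

\begin{proof}[Proof of Theorem~\ref{thm:compl} assuming
Propositions~\ref{prop:excess}\,--\,\ref{prop:small}]
	We use induction on \(n\). Let \(A=G\sm B\), \(|A|=\alpha N\), and \(|B|=\beta N\).
	Proposition~\ref{prop:small} handles the case \(\beta<1\), which cannot occur for
	\(n=1\), and Fact~\ref{f:compl} handles the case \(\beta\ge p-s\). So suppose
	\(1\le\beta<p-s\) and define the integer \(u\ge1\) by \(2u-1\le\beta<2u+1\). From
	\(2u-1<p-s\le 2s+1\) we infer \(u\le s<\alpha\). Thus the smaller one \(X\) of the
	sets \(A\) and \(B\) fits into the above framework.

	If \(D(G)\le ND_0\), then~\eqref{eq:cosets} yields
	\begin{align*}
		\frac{\partial(B)}{N}
		&=\sum_{z\in G}\delta(z)-\sum_{z\in A}\delta(z)
		\ge\bigl(\alpha\beta-u\alpha-D_0\bigr)N\\
		&=\bigl(u(\beta-u)+\eps\bigr)N=\phi(\beta)N\,,
	\end{align*}
	as desired. By Proposition~\ref{prop:excess} we may therefore assume that
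	\(\xi<u+1\) and that all hyperplanes are restless. Due to~\eqref{eq:trivial} this
	entails \(\xi>u\) and \(p\ge 5\).

	If \(X=B\), then \(2u-1\le\xi<u+1\) forces \(u=1\). Now
	\(\phi(\beta)=2\theta-\theta^2\) and Proposition~\ref{prop:one} applies. If \(X=A\),
	then \(s<\xi<u+1\) forces \(u=s\), and \(3u-1<\alpha+\beta=p\) leaves only the
	possibility \(p=3u+1\). So \(\beta=2u+1-\theta\), and Proposition~\ref{prop:third}
	combined with Fact~\ref{f:compl} gives
	\[
		\partial(B)/N^2\ge\theta^2+(u+\theta)(u+1-2\theta)=u(u+1-\theta)+\eps
		=\phi(\beta)\,.\qedhere
	\]
\end{proof}

\subsection*{Organisation}
Section~\ref{sec:profiles} contains the proof of Proposition~\ref{prop:excess}.
Propositions~\ref{prop:third} and~\ref{prop:one} are treated in
Section~\ref{sec:restless}, and Proposition~\ref{prop:small} in Section~\ref{sec:small}.
Section~\ref{sec:conclude} discusses what remains open.

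\section{Profiles}\label{sec:profiles}

For a subspace \(W\), a line \(L\), and a real number \(w\) we set
\[
	V(W)=\sum_{z\in W}\delta(z)\,,\quad
	R(L)=\sum_{z\in L\sm\{0\}}\bigl(\xi-\delta(z)\bigr)\,,\quad
	E_w(L)=\sum_{z\in L\sm\{0\}}\bigl(w-\delta(z)\bigr)_+\,.
\]
These quantities are related by
\begin{equation}\label{eq:RE}
	R(L)=(p-1)\xi-V(L)\quad\text{ and }\quad E_u(L)=(p-1)u-V(L)+D(L)\,.
\end{equation}
We control them by means of the fibres of the projection \(G\lra G/L\).

\begin{dfn}
	The {\it profile} of a line \(L\) is the function
	\(\psi\colon\RR_{\ge0}\lra\RR_{\ge0}\) given by
	\[
		\psi(x)=\frac1N\sum_{T\in G/L}\min\bigl\{x,|T\cap X|,|T\sm X|\bigr\}\,.
	\]
\end{dfn}

Clearly \(\psi\) is concave and nondecreasing, and \(\psi(x)\le\min\{x,\xi\}\). We shall
also use the identity
\begin{equation}\label{eq:tent}
	2\sum_{i=1}^h\min\{i,x\}=x(p-x)-\{x\}(1-\{x\})\qquad\text{for }0\le x\le p/2\,.
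\end{equation}

\begin{lemma}\label{lem:profile}
	If a line \(L\) has profile \(\psi\), then
	\begin{enumerate}[label=\rmlabel]
		\item\label{it:p1} \(V(L)=2\sum_{i=1}^h\psi(i)\),
		\item\label{it:p2} \(E_w(L)\le 2\sum_{i=1}^h(w-\psi(i))_+\) for every \(w\),
		\item\label{it:p3} and \(D(L)\le 2\sum_{i=1}^h(\psi(i)-u)_+\le D_0\).
	\end{enumerate}
	In particular, restless lines satisfy \(\psi(h)>u\).
\end{lemma}

\begin{proof}
	Applying Corollary~\ref{cor:pollard} in every coset of \(L\) we find
	\(\sum_{z\in Z}\delta(z)\ge 2\sum_{i=1}^k\psi(i)\) for all \(Z\subseteq L\sm\{0\}\)
	of size \(2k\), with equality for \(k=h\). This proves~\ref{it:p1}. For~\ref{it:p2}
	we take the set of all nonzero \(z\in L\) with \(\delta(z)<w\), whose size is even by
	symmetry. The first estimate in~\ref{it:p3} now follows from~\eqref{eq:RE}. Finally,
	\((\psi(i)-u)_+\le\min\{i,\xi\}-\min\{i,u\}\) and~\eqref{eq:tent} yield the second
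	one.
\end{proof}

It will be useful to sum over `the first \(y\) positive integers' for real \(y\ge 0\). By
this we mean that the integer \(i\ge 1\) receives the weight
\(\omega_i=\min\{1,(y+1-i)_+\}\). These weights add up to \(y\), and the increasing
function
\begin{equation}\label{eq:Delta}
	\Delta(y)=2\sum_{i\ge1}i\omega_i=y(y+1)+\{y\}(1-\{y\})
\end{equation}
satisfies \(\Delta(y)\le(y+\frac12)^2\). The next lemma reduces the study of restless lines
to the profiles \(\min\{\eta x,\xi\}\). For \(Q>1\) we put
\[
	g_Q(\eta)=2\sum_{i=1}^h(\xi-\eta i)_+-2Q\sum_{i=1}^h(u-\eta i)_+\,.
\]

\begin{lemma}\label{lem:tents}
	Let \(Q>1\).
	\begin{enumerate}[label=\rmlabel]
		\item\label{it:t1} For every restless line \(L\) we have
			\(R(L)-QE_u(L)\ge g_Q(\eta)\) for some \(\eta\) such that
			\(\eta\in\{u/h,1\}\) or \(\xi/h\le\eta\le1\).
		\item\label{it:t2} If \(\xi/h\le\eta\le 1\), \(k=\lfloor u/\eta\rfloor\), and
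			\(\Delta(y)\le Qk(k+1)\), then \(g_Q(\eta)\ge 2y\xi-2Qku\).
	\end{enumerate}
\end{lemma}

\begin{proof}
	The profile of a restless line satisfies \(\psi(u)\le u<\psi(h)\), so there is some
	\(\ell\in[u,h]\) with \(\psi(\ell)=u\). Put \(\eta=u/\ell\in[u/h,1]\). By concavity
	we have \(\eta i\le\psi(i)\le u\) for \(i\le\ell\), and
	\(u\le\psi(i)\le\min\{\eta i,\xi\}\) for \(i\ge\ell\). The function
	\(\zeta(x)=\xi-x-Q(u-x)_+\) increases on \([0,u]\) and decreases afterwards. Thus
	Lemma~\ref{lem:profile} gives
	\[
		R(L)-QE_u(L)\ge 2\sum_{i=1}^h\zeta\bigl(\psi(i)\bigr)
		\ge 2\sum_{i=1}^h\zeta\bigl(\min\{\eta i,\xi\}\bigr)=g_Q(\eta)\,.
	\]
	Between \(u/h\) and \(\min\{1,\xi/h\}\) the first sum defining \(g_Q\) is an affine
	function of \(\eta\). So \(g_Q\) is concave on this interval and attains its minimum
	there at an endpoint. This proves~\ref{it:t1}.

	For \(\eta\ge\xi/h\) both sums can be extended over all \(i\ge1\) without changing
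	their values. Hence
	\(g_Q(\eta)\ge 2y\xi-\eta\Delta(y)-Q\bigl(2ku-\eta k(k+1)\bigr)\),
	and~\ref{it:t2} follows.
\end{proof}

We can now bound the excess of a restless line by an affine function of \(V(L)\).

\begin{lemma}\label{lem:chord}
	If \(\xi\ge u+1\), then there are \(Q>1\) and \(v\ge 0\) such that
	\begin{equation}\label{eq:chord1}
		D(L)\le(1-1/Q)\bigl(V(L)-v\bigr)
	\end{equation}
	holds for every restless line \(L\), and
	\begin{equation}\label{eq:chord2}
		(1-1/Q)\bigl(\xi(p-\xi)-(1+1/p)v\bigr)\le D_0\,.
	\end{equation}
\end{lemma}

\begin{proof}
	By~\eqref{eq:RE}, the estimate~\eqref{eq:chord1} is equivalent to
	\(R(L)-QE_u(L)\ge\Gamma\), where
	\begin{equation}\label{eq:Gamma}
		\Gamma=(p-1)(\xi-Qu)+(Q-1)v\,.
	\end{equation}
	So it follows if \(g_Q(\eta)\ge\Gamma\) holds for all \(\eta\) mentioned in
	Lemma~\ref{lem:tents}\ref{it:t1}. Set \(m=\lfloor\xi\rfloor\) and note that
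	\(u+1\le m\le h\).

	\medskip
	{\it\hskip2em First Case: \((u,m)\ne(1,2)\) or \(\theta\le 1/2\)}
	\smallskip

	Here we choose
	\[
		v=p\eps\qquad\text{and}\qquad Q=\frac{\xi(p-\xi)-\eps-v}{u(p-u)-v}\,.
	\]
	The denominator is positive, since \(v\le p/4\), and the numerator exceeds it by
	\(D_0>0\). So \(Q>1\) and~\eqref{eq:chord2} holds with equality.
	From~\eqref{eq:tent} we obtain \(g_Q(1)=\Gamma\). Moreover,
	\[
		g_Q(u/h)=(p-1)(\xi-Qu)+(Q-1)u(h+1)\ge\Gamma\,.
	\]
	It remains to show \(g_Q(\eta)\ge g_Q(1)\) for \(\xi/h\le\eta\le1\). To this end we
	first check
	\begin{equation}\label{eq:Qstar}
		Q\le\frac{\xi-\eps}{u-\eps}\le Q_\star=\frac{m(m+1)}{u(u+1)}\,.
	\end{equation}
	As \(x^2/(x-\eps)\) increases for \(x\ge 1\), we have
	\[
		\frac{\xi(p-\xi)-v}{\xi-\eps}=p-\frac{\xi^2}{\xi-\eps}
		\le p-\frac{u^2}{u-\eps}=\frac{u(p-u)-v}{u-\eps}\,,
	\]
	which implies the first estimate. For \(m\ge u+2\) the second one follows from
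	\(\xi-\eps\le m+1\) and \(m(u-\eps)\ge(u+2)(u-\frac14)\ge u(u+1)\). For \(m=u+1\) it
	follows from
	\[
		(u+2)(u-\eps)-u(\xi-\eps)=(1-\theta)(u-2\theta)\ge 0\,.
	\]

	The second sum defining \(g_Q\) is a nonincreasing function of \(\eta\). Therefore,
	by~\eqref{eq:Qstar}, it suffices to prove \(g_{Q_\star}(\eta)\ge g_{Q_\star}(1)\).
	Write \(k=\lfloor u/\eta\rfloor=u+j\), where \(j\ge0\), and set \(q=(m+1)/(u+1)\) and
	\(y=m+qj\). Because of \(y+1=q(k+1)\) and \(Q_\star u=qm\) we have
	\[
		Q_\star k(k+1)-y(y+1)=\frac{y+1}{u}\,(q-1)j\ge(q-1)j=y-(m+j)\ge\{y\}\,.
	\]
	So Lemma~\ref{lem:tents}\ref{it:t2} applies and yields
	\[
		g_{Q_\star}(\eta)\ge 2m\xi-2Q_\star u^2+2qj(\xi-m)\ge 2m\xi-2Q_\star u^2
		=g_{Q_\star}(1)\,.
	\]

	\medskip
	{\it\hskip2em Second Case: \(u=1\) and \(5/2<\xi<3\)}
	\smallskip

	Now \(h\ge 3\). We take \(Q=\frac72\) and \(\Gamma=\frac{13}3\xi-7\), and define
	\(v\) by~\eqref{eq:Gamma}, so that
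	\[
		\tfrac52v=\Gamma+(p-1)\bigl(\tfrac72-\xi\bigr)\ge p\bigl(\tfrac72-\xi\bigr)>0\,.
	\]
	We have \(g_Q(1/h)=h(2\xi-\frac92)+\frac52\ge 6\xi-11\ge\Gamma\). Given
	\(\eta\in[\xi/h,1]\) we set \(k=\lfloor1/\eta\rfloor\) and \(y=(9k+4)/6\). If
	\(k=1\), then \(\Delta(y)=7\), and if \(k\ge2\), then
	\((y+\frac12)^2\le\frac72k(k+1)\). Thus Lemma~\ref{lem:tents}\ref{it:t2} gives
	\(g_Q(\eta)\ge\frac43\xi+k(3\xi-7)\ge\Gamma\), and~\eqref{eq:chord1} is proved.

	The difference between the right and the left side of~\eqref{eq:chord2}, multiplied
	by \(\frac72\), equals
	\begin{align*}
		\xi-\xi^2+\Gamma+\frac{5v}{2p}-\frac72\eps
		&\ge(1-\theta)\Bigl(\theta-\frac13\Bigr)+\Bigl(\frac32-\theta\Bigr)
			-\frac72\theta(1-\theta)\\
		&=\frac{15\theta^2-19\theta+7}{6}\,,
	\end{align*}
	and this polynomial has no real roots.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:excess}]
	The excess of a subspace is the sum of the excesses of its lines. Exactly \(N\) lines
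	are not contained in a given hyperplane, so in the presence of a calm hyperplane
	Lemma~\ref{lem:profile}\ref{it:p3} gives \(D(G)\le ND_0\).

	Now suppose \(\xi\ge u+1\). If the claim fails, there is a minimal nonzero subspace
	\(W\) such that
	\[
		D(W)>|W|D_0/p\,.
	\]
	By Lemma~\ref{lem:profile}\ref{it:p3} its dimension is at least \(2\). Assume first
	that \(W\) contains a calm line~\(L\), and consider the hyperplanes of \(W\) that do
	not contain \(L\). Every vector in \(W\sm L\) belongs to exactly a \(1/p\) fraction
	of them. So their average excess is \(D(W)/p\), and one of them contradicts the
	minimality of \(W\).

	Thus all lines in \(W\) are restless. There are at least \((1+1/p)|W|/p\) of them.
	Moreover,~\eqref{eq:cosets} and the concavity of \(t(|W|-t)\) imply
	\(V(W)\le\xi(p-\xi)|W|/p\). Summing~\eqref{eq:chord1} over all lines in \(W\) and
	using~\eqref{eq:chord2} we reach the contradiction \(D(W)\le|W|D_0/p\).
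\end{proof}

\section{Restless hyperplanes}\label{sec:restless}

In this section we assume that \(u<\xi<u+1\), whence \(\xi=u+\theta\), and that all
hyperplanes are restless. Since \(\{0\}\) is calm, we have \(n\ge2\). With every nonzero
linear form \(\lambda\colon G\lra\FF_p\) we associate the function
\[
	f_\lambda\colon\FF_p\lra[0,1]\,,\qquad x\longmapsto\frac{|X\cap\lambda^{-1}(x)|}{N}\,,
\]
whose values add up to \(\xi\). For a character \(\chi\) of \(G\) we write
\(\widehat X(\chi)=\frac1N\sum_{x\in X}\chi(x)\).

\begin{lemma}\label{lem:fibres}
	For every nonzero linear form \(\lambda\) there is a function
	\(\rho\colon\FF_p\lra\RR_{\ge0}\) such that \(\sum_x\rho(x)<\theta\) and, for all
	\(x\in\FF_p\),
	\[
		f_\lambda(x)\le\frac hp+\rho(x)\qquad\text{and}\qquad
		f_\lambda(x)\le\frac{1+\rho(x)}2\,.
	\]
\end{lemma}

\begin{proof}
	Pick \(z\in\ker(\lambda)\) with \(\delta(z)>u\) and let
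	\(\rho(x)=|X\cap(X+z)\cap\lambda^{-1}(x)|/N\). These numbers add up to
	\(\xi-\delta(z)<\theta\). The fibre \(\lambda^{-1}(x)\) consists of \(N/p\) cosets of
	\(\langle z\rangle\), each of which contains at most \(h\) points of \(X\sm(X+z)\).
	This gives the first bound, and the second one follows by inclusion--exclusion.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:third}}

Assume contrariwise that \(\ST(X)<\theta^2N^2\). Following Green and Ruzsa~\cite{GR} we
look at a Fourier coefficient with very negative real part. Orthogonality gives
\[
	\xi^3+\sum_{\chi\ne1}|\widehat X(\chi)|^2\operatorname{Re}\widehat X(\chi)
	=\frac{p\,\ST(X)}{N^2}<p\theta^2
	\quad\text{ and }\quad
	\sum_{\chi\ne1}|\widehat X(\chi)|^2=\xi(p-\xi)\,.
\]
Hence there is a nonzero linear form \(\lambda\) such that
\(S=-\sum_x f_\lambda(x)\cos(2\pi x/p)\) satisfies
\begin{equation}\label{eq:S}
	S>\frac{\xi^3-p\theta^2}{\xi(p-\xi)}=\frac{u^2}{2u+1}+(P-1)\theta\,,
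	\quad\text{ where }\quad
	P=\frac{p}{p-\xi}\Bigl(\frac p{2u+1}-\frac\theta\xi\Bigr)\,.
\end{equation}
We shall contradict this by means of Lemma~\ref{lem:fibres} and the estimate
\begin{equation}\label{eq:shift}
	S\le\sum_{x\in\FF_p}f_\lambda(x)\bigl(c-\cos(2\pi x/p)\bigr)_+-c\xi\,,
\end{equation}
which is valid for every real \(c\). Notice that \(u\) is even.

\medskip
{\it\hskip2em First Case: \(u\ge4\)}
\smallskip

The inequality \(P\ge2\) is equivalent to
\(\frac u{2u+1}+\frac u\xi+\frac{2\xi}p\ge2\). Here the left side is at least
\(\frac49+2\sqrt{2u/p}\ge\frac49+2\sqrt{8/13}>2\). So~\eqref{eq:S} yields
\(S>\frac{u^2}{2u+1}+\theta\).

We have \(\cos(2\pi x/p)>\frac12\) precisely for the \(u+1\) residues \(x\) between
\(-u/2\) and \(u/2\). Consequently,
\[
	\sum_{x\in\FF_p}\Bigl(\frac12-\cos\frac{2\pi x}p\Bigr)_+
	=\frac{p-u-1}2+\frac{\sin((u+1)\pi/p)}{\sin(\pi/p)}\le u+\frac1{\sin(\pi/p)}\,.
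\]
Now we use~\eqref{eq:shift} with \(c=\frac12\) and the first bound of
Lemma~\ref{lem:fibres}. Since \(h=3u/2\) and \(p\sin(\pi/p)\ge13\sin(\pi/13)>3.11\), we
obtain
\[
	S\le\frac hp\Bigl(u+\frac1{\sin(\pi/p)}\Bigr)+\frac32\theta-\frac\xi2
	<u\Bigl(0.4824-\frac1{2p}\Bigr)+\theta\,.
\]
This is a contradiction, because
\[
	\frac u{2u+1}+\frac1{2p}=\frac12-\frac{u}{2(2u+1)(3u+1)}
	\ge\frac12-\frac2{117}>0.4829\,.
\]

\medskip
{\it\hskip2em Second Case: \(u=2\) and \(p=7\)}
\smallskip

This time \(P=\frac{14(7+\theta)}{5(2+\theta)(5-\theta)}\) exceeds \(1.856\), as
\(9.28\theta^2-13.84\theta+5.2\) has no real roots. Thus
\(S>0.8+0.856\theta\).

We apply~\eqref{eq:shift} with \(c=\cos(2\pi/7)=0.62348\ldots\) The only nonzero
coefficients are \(c_2=c-\cos(4\pi/7)=0.84601\ldots\) at \(x=\pm2\) and
\(c_3=c-\cos(6\pi/7)=1.52445\ldots\) at \(x=\pm3\). The first bound of
Lemma~\ref{lem:fibres} gives
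\[
	S\le\tfrac67(c_2+c_3)+c_3\theta-c\xi<0.785+0.901\theta\,,
\]
which is absurd for \(\theta\le\frac13\). Using the second bound at \(x=\pm3\) instead,
and \(c_3/2<c_2\), we get
\[
	S\le\tfrac67c_2+c_3+c_2\theta-c\xi<1.003+0.223\theta\,,
\]
which is absurd for \(\theta\ge\frac13\). This proves Proposition~\ref{prop:third}.\qed

\subsection{Proof of Proposition~\ref{prop:one}}

Now \(p\ge5\) and \(\xi=1+\theta\). We want to sum a lower bound on \(R(L)-3E_w(L)\) over
all lines. The bound deteriorates when \(X\) is close to being a union of cosets of \(L\),
so we first show that such lines are rare. For every subspace \(W\) set
\[
	\sigma(W)=\frac{V(W)}{\xi|W|}\,.
\]
By~\eqref{eq:cosets} we have \(\sigma(G)=1-\xi/p\). Averaging the identity
\(p\delta(z)=\sum_\chi|\widehat X(\chi)|^2(1-\chi(z))\) over \(W\) and grouping the
characters according to their kernels, we find numbers \(\mu_K\ge0\), indexed by the
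hyperplanes \(K\), such that
\begin{equation}\label{eq:mu}
	\sigma(W)=\sum_{K\not\supseteq W}\mu_K\qquad\text{for every subspace }W.
\end{equation}
In particular, \(\sigma\) is monotone with respect to inclusion.

\begin{lemma}\label{lem:sigma}
	Every hyperplane \(K\) satisfies
	\(\sigma(K)\ge\max\bigl\{\frac12-\frac{\theta^2}{2\xi},\frac{h+1}{p\xi}\bigr\}\).
\end{lemma}

\begin{proof}
	Let \(K=\ker(\lambda)\). By Lemma~\ref{lem:fibres}, each value of \(f_\lambda\) is at
	most \((1+\theta)/2\), and any two of them add up to at most \(1+\theta/2\). So these
	values are majorised by \(\bigl(\frac{1+\theta}2,\frac12,\frac\theta2,0,\dots,0\bigr)\)
	and the sum of their squares is at most \((\xi+\theta^2)/2\). Now~\eqref{eq:cosets}
	gives
	\[
		\xi\sigma(K)=\sum_x f_\lambda(x)\bigl(1-f_\lambda(x)\bigr)\ge(\xi-\theta^2)/2\,.
	\]
	Furthermore, \(K\) contains a restless line \(L\). Its profile satisfies
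	\(\psi(i)\ge i\psi(h)/h\ge i/h\) for \(i\le h\), whence \(V(L)\ge h+1\) and
	\(\sigma(K)\ge\sigma(L)\ge\frac{h+1}{p\xi}\).
\end{proof}

Depending on \(\theta\) we fix five parameters as in Table~\ref{tab:par}, and we set
\(\gamma=3w-\xi\).

\begin{table}[ht]
	\centering
	\renewcommand{\arraystretch}{1.3}
	\begin{tabular}{c|ccccc}
		& \(w\) & \(\tau\) & \(\sigma_0\) & \(\sigma_1\) & \(C\)\\
		\hline
		\(0<\theta\le1/2\) & \(8\xi/15\) & \(7/20\) & \(7/10\) & \(5/12\) & \(7/6\)\\
		\(1/2<\theta\le2/3\) & \(8\xi/15\) & \(7/20\) & \(2/3\) & \(11/30\) & \(3/2\)\\
		\(2/3<\theta<1\) & \(\xi/2\) & \((h+1)/(2p)\) & \(2\tau\) & \(2\tau/\xi\) & \(\xi\)
	\end{tabular}
	\medskip
	\caption{Parameters}\label{tab:par}
\end{table}

In each row we have \(\tau\le\sigma_1\le\sigma_0\le\sigma(G)\), and Lemma~\ref{lem:sigma}
shows \(\sigma_1\le\sigma(K)\) for all hyperplanes \(K\). Let \(\nu=(N/p-1)/(p-1)\), so
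that a hyperplane contains \(N/p+\nu\) lines and \(G\) contains \(N+N/p+\nu\) lines. The
double counting in the next proof resembles the way in which short lists of codewords are
obtained by restricting to random coordinates (cf.~\cite{KRSW}).

\begin{lemma}\label{lem:rare}
	Summing over all lines we have \(\sum_L\bigl(1-\sigma(L)/\tau\bigr)_+\le C\nu\).
\end{lemma}

\begin{proof}
	The lines in a hyperplane \(K\) satisfy \(\sigma(L)\le\sigma(K)\) and
	\(\sum_{L\le K}\sigma(L)=\sigma(K)N/p\). Therefore
	\[
		\sum_{L\le K}\Bigl(1-\frac{\sigma(L)}{\sigma_1}\Bigr)_+
		\le\sum_{L\le K}\Bigl(1-\frac{\sigma(L)}{\sigma(K)}\Bigr)=\nu\,.
	\]
	We multiply this by \(\mu_K/\sigma(G)\) and sum over \(K\). Due to~\eqref{eq:mu} the
	result is
	\[
		\sum_L\Bigl(1-\frac{\sigma(L)}{\sigma(G)}\Bigr)
		\Bigl(1-\frac{\sigma(L)}{\sigma_1}\Bigr)_+\le\nu\,.
	\]
	All terms are nonnegative, so it suffices to show that the polynomial
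	\(C(1-x/\sigma_0)(1-x/\sigma_1)-(1-x/\tau)\) is never negative. In the three rows it
	equals
	\[
		4x^2-\frac{169}{105}x+\frac16\,,\qquad
		\frac{135}{22}x^2-\frac{1073}{308}x+\frac12\,,\qquad
		\frac{\xi^2}{4\tau^2}x^2-\frac{\theta(3+\theta)}{2\tau}x+\theta\,,
	\]
	respectively. All three discriminants are negative; for the last one this amounts to
	\(\theta(1+\theta)^2<4\).
\end{proof}

\begin{lemma}\label{lem:line}
	Every line \(L\) satisfies
	\[
		R(L)-3E_w(L)\ge2\theta-\bigl(2\theta+(p-1)\gamma\bigr)
		\bigl(1-\sigma(L)/\tau\bigr)_+\,.
	\]
\end{lemma}

\begin{proof}
	In each row of the table we have \(w\le5\xi/9\) and \(4\xi-6w\ge2\theta\). Let
	\(\psi\) be the profile of \(L\) and let \(k\) be the number of
	\(i\in\{1,\dots,h\}\) with \(\psi(i)<w\). If \(k=0\), then \(E_w(L)=0\) and
	\(R(L)\ge2(\xi-\psi(1))\ge2\theta\). So suppose \(k\ge1\) and define \(\eta\) by
	\(2\sum_{i=1}^k\psi(i)=\eta k(k+1)\). Then
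	\[
		E_w(L)\le2kw-\eta k(k+1)\,,
	\]
	and the concavity of \(\psi\) implies \(\psi(i)\le\eta i\) for all \(i\ge k\). Put
	\(q=\frac{3k(k+1)}{h(h+1)}\).

	\medskip
	{\it\hskip2em First Case: \(q\le1\)}
	\smallskip

	The number \(y=(5k+1)/3\) satisfies \(\Delta(y)\le3k(k+1)\). Indeed, for \(k=1\) we
	have equality, and for \(k\ge2\) even \((y+\frac12)^2\le3k(k+1)\) holds. Thus
	\(k\le y\le h\), and the weights from~\eqref{eq:Delta} show
	\(R(L)=2\sum_{i=1}^h(\xi-\psi(i))\ge2y\xi-\eta\Delta(y)\). Altogether,
	\[
		R(L)-3E_w(L)\ge\tfrac23\xi+k\bigl(\tfrac{10}3\xi-6w\bigr)\ge4\xi-6w\ge2\theta\,.
	\]

	\medskip
	{\it\hskip2em Second Case: \(q>1\)}
	\smallskip

	Because of \(p\xi\sigma(L)=V(L)\le\eta h(h+1)\) we have
	\(R(L)-3E_w(L)\ge F(\sigma(L))\), where
	\[
		F(x)=2h\xi-6kw+(q-1)p\xi x\,.
	\]
	This is an increasing affine function with \(F(0)\ge-(p-1)\gamma\). So it is enough
	to prove \(F(\tau)\ge4\xi-6w\), that is,
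	\begin{equation}\label{eq:wrap}
		2h-4-6(k-1)w/\xi+(q-1)p\tau\ge0\,.
	\end{equation}

	In the third row of the table the left side equals \(\frac3{2h}(h-k)(h-k-1)\), which
	is nonnegative. In the first two rows it equals \(0.65p-1.8-3.2k+0.35pq\). For
	\(p\le7\) the only pairs \((p,k)\) with \(q>1\) are \((5,2)\), \((7,2)\), and
	\((7,3)\), and they give the values \(0.3\), \(0.025\), and \(0.5\). For \(p\ge11\) we
	set \(t=k+\frac12\) and use \(q\ge(12t^2-3)/p^2\). The left side
	of~\eqref{eq:wrap} is then at least
	\[
		0.65p-0.2-3.2t+\frac{4.2t^2-1.05}{p}\ge0.04p-0.2-\frac{1.05}p>0\,.\qedhere
	\]
\end{proof}

It remains to add everything up. We have \(\sum_LR(L)=\xi^2N-\xi\) and
\[
	\frac{\partial(X)}N=\sum_{z\in X}\delta(z)\ge w\xi N-w-\sum_LE_w(L)\,.
\]
So Lemmata~\ref{lem:rare} and~\ref{lem:line} yield
\begin{align*}
	\frac{3\partial(X)}N
	&\ge\xi\gamma N-\gamma+2\theta\Bigl(N+\frac Np+\nu\Bigr)
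		-C\bigl(2\theta+(p-1)\gamma\bigr)\nu\\
	&\ge\Bigl(\xi\gamma+2\theta-\frac Jp\Bigr)N\,,
	\qquad\text{where }\ J=C\gamma-\frac{5-C}2\,\theta\,.
\end{align*}
In the second step we used \(C\ge1\), \(1+(p-1)\nu=N/p\), and \(\nu\le N/(4p)\). In the
three rows of the table \(J\) equals
\[
	\frac{42-73\theta}{60}\,,\qquad\frac{18-17\theta}{20}\,,\qquad
	\frac{1-2\theta+2\theta^2}2\,,
\]
respectively, so it is positive. Owing to \(p\ge5\), the desired bound
\(3\partial(X)\ge(6\theta-3\theta^2)N^2\) follows if
\(5(\xi\gamma-4\theta+3\theta^2)-J\) is nonnegative. This expression equals
\[
	\frac{1080\theta^2-767\theta+138}{60}\,,\qquad
	\frac{360\theta^2-263\theta+42}{20}\,,\qquad
	\frac{(3\theta-2)(11\theta-2)}2\,,
\]
respectively. The first polynomial has no real roots, the second one is positive at
\(\frac12\) and increasing from there on, and the third one is positive for
\(\theta>\frac23\). This proves Proposition~\ref{prop:one}.\qed

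\section{Small sets}\label{sec:small}

There need not be any line along which a given small set projects injectively. We can
nevertheless project, because collisions affect the number of Schur triples only to the
second order.

\begin{lemma}\label{lem:collisions}
	If \(\pi\colon\FF_p^n\lra\FF_p^{n-1}\) is linear, \(B\subseteq\FF_p^n\), and
	\(|\pi(B)|=|B|-\kappa\), then \(\ST(B)\le\ST(\pi(B))+3\kappa^2\).
\end{lemma}

\begin{proof}
	For \(x\in\pi(B)\) write \(|B\cap\pi^{-1}(x)|=1+e_x\), so that \(\sum_xe_x=\kappa\).
	Consider a Schur triple \((x,y,z)\) in \(\pi(B)\) and let \(i\le j\le k\) be the
	integers \(e_x\), \(e_y\), \(e_z\). Any two entries of a Schur triple determine the
	third. So the number of Schur triples in \(B\) lying above \((x,y,z)\) is at most
	\[
		(1+i)(1+j)\le1+ij+ik+jk=1+e_xe_y+e_xe_z+e_ye_z\,.
	\]
	For the same reason, each of the three products sums to at most \(\kappa^2\) over all
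	Schur triples in \(\pi(B)\).
\end{proof}

\begin{lemma}\label{lem:phi}
	For every \(\beta\in[1,p]\) we have
	\begin{enumerate}[label=\rmlabel]
		\item\label{it:f1} \(\phi(\beta)\le\frac25(p+2)(\beta-1)\)
		\item\label{it:f2} and, unless \(\beta\) is an integer,
			\(2\beta-\phi'(\beta)\ge\frac32(\beta-1)\).
	\end{enumerate}
\end{lemma}

\begin{proof}
	For \(\beta\le2\) we have \(\phi(\beta)=(3-\beta)(\beta-1)\le2(\beta-1)\). For
	\(\beta\ge2\) the formula~\eqref{eq:phi} and \((p-\beta)(2\beta-p)\le\beta^2/4\) imply
	\(\phi(\beta)\le\frac14\beta^2+\frac15\le\frac25(\beta+2)(\beta-1)\). This
	proves~\ref{it:f1}.

	If \(\beta<p-s\), then \(\phi'(\beta)\le u+1\le(\beta+3)/2\), where \(u\) is as in the
	definition of \(\phi\). Otherwise \(\beta\ge(2p-1)/3\), and again
	\(\phi'(\beta)=3p-4\beta\le(\beta+3)/2\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
	Assume that \(B\subseteq\FF_p^n\) has size \(b\le p^{n-1}\) and
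	\(\partial(B)<\Phi(b)\). Clearly \(b\ge2\), so there is a power \(M\) of \(p\) with
	\(M<b\le pM\le p^{n-1}\). Choose a linear epimorphism
	\(\pi\colon\FF_p^n\lra\FF_p^{n-1}\) for which \(\kappa=b-|\pi(B)|\) is minimal.

	Setting \(r(z)=|B\cap(B+z)|\) we have \(\partial(B)=\sum_{z\notin B}r(z)\). By the
	choice of \(\pi\), every line \(L\) satisfies
	\[
		\sum_{z\in L\sm\{0\}}r(z)=\sum_{T\in\FF_p^n/L}|T\cap B|\bigl(|T\cap B|-1\bigr)
		\ge2\kappa\,.
	\]
	Together with \(r(z)=r(-z)\) this shows that if \(L\) contains \(j\) nonzero vectors
	of \(B\), then its other nonzero vectors contribute at least \((2-j)\kappa\) to
	\(\partial(B)\). As there are at least \((p+1)M\) lines, we conclude
	\[
		\partial(B)\ge\bigl(2(p+1)M-b\bigr)\kappa\ge(p+2)M\kappa\,.
	\]
	On the other hand, Lemma~\ref{lem:phi}\ref{it:f1} gives
	\(\Phi(b)\le\frac25(p+2)M(b-M)\). Hence \(\kappa<\frac25(b-M)\).

	By Lemma~\ref{lem:phi}\ref{it:f2} the continuous function \(\Psi(x)=x^2-\Phi(x)\)
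	therefore satisfies
	\[
		\Psi(b)-\Psi(b-\kappa)\ge\int_{b-\kappa}^b\tfrac32(x-M)\,\mathrm dx
		=\tfrac32\kappa\bigl(b-M-\tfrac12\kappa\bigr)\ge3\kappa^2\,.
	\]
	Theorem~\ref{thm:compl} applied to \(\pi(B)\) says \(\ST(\pi(B))\le\Psi(b-\kappa)\).
	So Lemma~\ref{lem:collisions} yields \(\ST(B)\le\Psi(b)\), contrary to
	\(\partial(B)<\Phi(b)\).
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

Proposition~\ref{prop:excess} can be read as a strengthening of Pollard's inequality for
differences. Let \(X\subseteq\FF_p^n\) have size \(mN+c\le p^n/2\), where \(N=p^{n-1}\) and
\(0\le c<N\). Then for \(1\le u<m\) and \(t=|X|-uN\) it states
\[
	\sum_{z\in\FF_p^n}\min\bigl\{t,|X\cap(X+z)|\bigr\}\ge t(2|X|-t)+c(N-c)\,.
\]
We have not proved this in the remaining case \(u=m\), which is the reason for the separate
arguments in Section~\ref{sec:restless}. For \(u=m\) and \(c=1\) it becomes the bound
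\(|X-X|\ge(2m+1)N\) of Lee~\cite{Lee}. More generally, one may ask whether the number of
solutions of \(z+x=y\) with \(z\in Z\) and \(x,y\in X\) is maximised, for given \(|Z|\) and
\(|X|\), by two initial segments. This two-set problem is solved for \(n=1\)
in~\cite{HJJ}, and for \(p=3\) and \(|Z|\ge3^{n-1}\) in~\cite{JR}.

Samotij and Sudakov also asked for a description of all sets attaining \(\st(G,a)\), and we
have not addressed that question. Even up to automorphisms, terminal segments are far from
being the only examples. The proof of Lemma~\ref{lem:lex} allows the one partially filled
fibre to be filled arbitrarily. Moreover, if \(W\le\FF_p^n\) is a nonzero subspace and
\(S\subseteq W\) is sum-free, then \((\FF_p^n\sm W)\cup S\) is a minimiser by
Fact~\ref{f:compl} and Theorem~\ref{thm:compl}. In particular, the exceptional sum-free
subsets of \(\FF_5^n\) classified in~\cite{RZ} reappear as parts of extremal
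configurations for the counting problem.

\end{document}
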